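\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\title{A one-sided non-commutative Kwapie\'n theorem: \\
exact range and best constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\OH}{\mathrm{OH}}
\newcommand{\dist}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\newenvironment{proof}{\emph{Proof}.}{$\blacksquare$\medskip}

\begin{document}
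\maketitle

\begin{abstract}
Garc\'{\i}a-Cuerva and Parcet characterized the operator Hilbert
spaces by type $2$ together with cotype $2$, relative to a uniformly
bounded, complete or gaussian quantized orthonormal system. It is
shown that either condition alone is enough. If $K$ is the type
constant or the cotype constant, then the $cb$-distance to OH is at
most $K^2$. For the Rademacher and gaussian systems this bound is
attained for every $K\ge1$. Arbitrary quantized orthonormal systems
are also treated. The theorem holds for such a system exactly when
the type constants of the row spaces $R_n$ have order $\sqrt n$, and
whenever it holds the cotype hypothesis can be omitted.
\end{abstract}

\section{Introduction}

A Banach space with Rademacher type $2$ and cotype $2$ is isomorphic
to a Hilbert space. This is Kwapie\'n's theorem \cite{K}, and the
spaces $L^p$ show that both hypotheses are needed. The purpose of
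this paper is to show that for operator spaces one hypothesis is
redundant.

The non-commutative theorem is due to Garc\'{\i}a-Cuerva and Parcet
\cite{GP}. They work with a quantized orthonormal system $\Phi$, whose
members are matrix-valued functions, and define type and cotype by
complete boundedness of the associated transforms. If $\Phi$ is
uniformly bounded, complete or gaussian, they prove that an operator
space with $\Phi$-type $2$ and $\Phi$-cotype $2$ is completely
isomorphic to one of Pisier's spaces $\OH(I)$. They ask whether there
is a non-commutative compact group for whose dual object one
condition suffices. Two-sided theorems for other notions of type and
cotype were obtained by Pisier \cite{P0} and Lee \cite{L1,L2}. The
earlier result closest to ours is due to Junge and Parcet \cite{JP}.
They found that, for the quantized Steinhaus systems, an infinite
dimensional $L^p$ space has sharp type $\min(p,p')$ and sharp cotype
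$\max(p,p')$. Thus the classical examples no longer separate type $2$
from cotype $2$.

We prove that no operator space separates them. Let $\dist(E)$ be
the $cb$-distance from $E$ to the class of OH spaces, and let $K$ be
either the $\Phi$-type $2$ constant or the $\Phi$-cotype $2$ constant
of $E$. Theorem \ref{OneSided} gives
$$K\le \dist(E)\le K^2$$
for all the systems above, and for every system with unbounded
degrees. In particular, the question from \cite{GP} has a positive
answer for every infinite compact group.

Two problems then arise, and we solve both. The first is to find all
the systems for which the non-commutative Kwapie\'n theorem is true.
Theorem \ref{Range} shows that they are those for which the type $2$
constant of the row space $R_n$ is at least $c\sqrt n$, and that for
all of them type $2$ alone characterizes OH. The second is to find the
best estimate. By theorem \ref{Sharp}, for the quantized Rademacher
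and gaussian systems and any $K\ge1$, there is an operator space whose
type and cotype constants both equal $K$ and whose distance to OH
equals $K^2$.

Several tools are borrowed from quantum information theory, although
no knowledge of it is needed. Lemma \ref{Teleport} is a matrix form
of teleportation and dense coding \cite{B,BW}, in the coherent version
of Harrow \cite{H}. Junge and Palazuelos \cite{JPa} have already used
these protocols to construct embeddings between non-commutative $L^p$
spaces. Section \ref{Section-Range} uses a smoothing argument in the
style of Datta and Renner \cite{DR}, and the position-based coding of
Anshu, Jain and Warsi \cite{AJW} with a sequential decoder, see
\cite[Section 11.1.3]{KLW}. Our way of turning an estimate for a map
into an example of a space is akin to the one used by Lorist and van
Neerven \cite{LN} for UMD constants. For operator spaces we refer to
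\cite{ER}, for OH to \cite{P1}, and for vector-valued Schatten classes
to \cite{P2}.

\section{Quantized systems and Schatten classes}

We first recall the notions of \cite{GP} for the exponent $2$. Let
$(\Omega,\mu)$ be a non-atomic probability space, $\Sigma$ an infinite
set and $(d_\sigma)_{\sigma\in\Sigma}$ positive integers, called the
degrees.

\begin{definition}
\emph{A family $\Phi=\{\varphi^\sigma:\Omega\to M_{d_\sigma}\}$ is a
\emph{quantized orthonormal system} if its \emph{normalized entries}
$\sqrt{d_\sigma}\,\varphi^\sigma_{ij}$ are orthonormal in
$L^2(\Omega)$. It is \emph{complete} if they form a basis, and
\emph{gaussian} if they are independent standard gaussian variables.
It is \emph{uniformly bounded} if the operator norms
$\|\varphi^\sigma(\omega)\|_\infty$ have a common essential bound.
Independent Haar distributed orthogonal (resp.\ unitary) matrices form
a quantized \emph{Rademacher} (resp.\ \emph{Steinhaus}) system.}
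\end{definition}

For an operator space $E$, let $\Leb^2_E(\Sigma)$ be the $\ell^2$-sum
of the spaces $S^2_{d_\sigma}(E)$ with weights $d_\sigma$. Put
$$\F_\Phi^{-1}A=\sum_\sigma d_\sigma\tr(A^\sigma\varphi^\sigma),\qquad
(\F_\Phi f)^\sigma=\int_\Omega f\,(\varphi^\sigma)^*\,d\mu .$$
In the scalar case $\F^{-1}_\Phi$ is an isometry and $\F_\Phi$ is its
Hilbert space adjoint.

\begin{definition}
\emph{$\K_{12}(E,\Phi)$ is the $cb$ norm of
$\F_\Phi^{-1}:\Leb^2_E(\Sigma)\to L^2_E(\Omega)$, and
$\K_{32}(E,\Phi)$ is that of
$\F_\Phi:L^2_E(\Omega)\to\Leb^2_E(\Sigma)$. The $cb$ norm of the
restriction of $\F_\Phi$ to
$\mathrm{span}\{\varphi^\sigma_{ij}\}\otimes E$ is $\K_{22}(E,\Phi)$.
Finiteness of $\K_{12}$, $\K_{22}$ and $\K_{32}$ is called
\emph{$\Phi$-type $2$}, \emph{$\Phi$-cotype $2$} and \emph{strong
$\Phi$-cotype $2$} respectively.}
\end{definition}

All matrices will be finite and possibly rectangular. We write
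$\|a\|_p$ for the Schatten norms of a scalar matrix. If $x$ has entries
in $E$, then $\|x\|_E$ always means its norm in $S^2(E)$, while
$\|x\|_{M(E)}$ is its operator space matrix norm. We shall use the
following facts from Chapters 1 and 2 of \cite{P2} and from \cite{P1}.

\begin{itemize}
\item[$(a)$] \textbf{Factorization}. We have
$$\|x\|_E=\inf_{x=avb}\|a\|_4\|v\|_{M(E)}\|b\|_4,\qquad
\|v\|_{M(E)}=\sup_{\|a\|_4,\|b\|_4\le1}\|avb\|_E .$$
In particular $\|axb\|_E\le\|a\|_\infty\|x\|_E\|b\|_\infty$.
\item[$(b)$] \textbf{Maps}. For $u:E\to F$, the best constant in
$\|ux\|_F\le c\|x\|_E$, over all matrices $x$, is $\|u\|_{cb}$.
\item[$(c)$] \textbf{Fubini}. $S^2_m(S^2_l(E))=S^2_{ml}(E)$ and
$S^2_m(L^2_E)=L^2_{S^2_m(E)}$ completely isometrically. For a scalar
matrix $\xi$, $\|\xi\otimes x\|_E=\|\xi\|_2\|x\|_E$.
\item[$(d)$] \textbf{Blocks}. Taking the block diagonal part of a
matrix is a contraction, and $\|\oplus_kx_k\|_E^2=\sum_k\|x_k\|_E^2$.
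\item[$(e)$] \textbf{Duality}. $S^2_m(E)^*=S^2_m(E^*)$ for the pairing
$\langle x,y\rangle=\sum\langle x_{ij},y_{ij}\rangle$.
\item[$(f)$] \textbf{Sums}. $S^2_m(\cdot)$ commutes isometrically with
subspaces, quotients and $\ell^2$-sums of operator spaces.
\item[$(g)$] \textbf{Hilbert spaces}.
$\|x\|^2_{\OH(I)}=\sum\|x_{ij}\|^2$. When the entries lie in $\C^n$ we
denote this norm by $\|x\|_2$.
\end{itemize}

Let $\dist(E)=\inf_I d_{cb}(E,\OH(I))$. By $(b)$ and $(g)$,
\begin{equation}\label{Trivial}
\K_{12}(E,\Phi)\le\dist(E),\qquad
\K_{22}(E,\Phi)\le\K_{32}(E,\Phi)\le\dist(E).
\end{equation}

Given a tuple $x=(x_1,\dots,x_n)$ of matrices of equal size, put
$$\row x=\sum_i e_{1i}\otimes x_i,\qquad
\col x=\sum_ie_{i1}\otimes x_i .$$
We define $\alpha(E)$ and $\beta(E)$ as the best constants in
$$\|\row x\|_E\le\alpha(E)\|\col x\|_E,\qquad
\|\col x\|_E\le\beta(E)\|\row x\|_E,$$
where $x$ runs over all tuples of matrices with entries in $E$.

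For instance, let $e=(e_1,\dots,e_n)$ be the basis of the row space
$R_n$ or of the column space $C_n=R_n^*$. Then
$\|\col e\|_{M(R_n)}=\|\row e\|_{M(C_n)}=1$, so $(a)$ and $(e)$ give
\begin{equation}\label{RowCol}
\|\col e\|_{R_n},\ \|\row e\|_{C_n}\le n^{1/4},\qquad
\|\row e\|_{R_n},\ \|\col e\|_{C_n}\ge n^{3/4}.
\end{equation}
Hence $\alpha(R_n)$ and $\beta(C_n)$ are at least $\sqrt n$.

\section{The one-sided Kwapie\'n theorem}

We first bound the distance to OH in terms of $\alpha$ and $\beta$.
Then we show that the type constant dominates both of them, and that
so does the cotype constant.

\begin{lemma}\label{Distance}
For every operator space $E$,
$$\max\{\alpha(E),\beta(E)\}\le\dist(E)\le\alpha(E)\beta(E).$$
\end{lemma}

\begin{proof}
The first inequality follows from $(b)$ and $(g)$. Suppose that
$c=\alpha(E)\beta(E)$ is finite, and let $y_1,\dots,y_k\in S^2_m(E)$.
The column of the tuple $(e_{1i}\otimes y_i)_i$ is $\oplus_iy_i$, and
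its row is $\row y$ with some zero columns inserted. Therefore
$$\alpha(E)^{-1}\|\row y\|_E\le\Big(\sum_i\|y_i\|_E^2\Big)^{1/2}
\le\beta(E)\|\row y\|_E .$$
A scalar contraction $(t_{ij})$ acts on $\row y$ by right
multiplication, so $(a)$ yields
$$\sum_i\Big\|\sum_jt_{ij}y_j\Big\|_E^2\le c^2\sum_j\|y_j\|_E^2 .$$
A Banach space satisfying all these inequalities is $c$-isomorphic to
a Hilbert space, see \cite{K} and \cite[Chapter 2]{P3}. Thus there is
a Hilbert norm on $S_m^2(E)$ with $|y|_m\le\|y\|_E\le c|y|_m$.

Replace $|y|_m^2$ by the average of $|uyv|_m^2$ over $u,v\in U(m)$.
The two inequalities persist. Invariance under diagonal unitaries
makes the subspaces $e_{ij}\otimes E$ orthogonal, and invariance under
permutations shows that they all induce the same Hilbert norm $h_m$ on
$E$. Let $h$ be the limit of $h_m$ along a free ultrafilter. It is a
Hilbert norm, and every matrix $y$ satisfies
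$$\sum h(y_{ij})^2\le\|y\|_E^2\le c^2\sum h(y_{ij})^2 .$$
By $(b)$ and $(g)$ we get $\dist(E)\le c$.
\end{proof}

For each $n$ we fix unitaries $W_1,\dots,W_{n^2}\in M_n$ with
$\tr(W_kW_l^*)=n\delta_{kl}$. One may take the products of a
translation and a character of $\mathbb{Z}/n\mathbb{Z}$.

\begin{lemma}\label{Teleport}
Let $x=(x_1,\dots,x_n)$ be a tuple of matrices over $E$. For
$1\le k\le n^2$ put
$$z_k=(W_k\otimes I)\col x,\qquad z'_k=(\row x)(W_k\otimes I).$$
Then $\|z_k\|_E=\|\col x\|_E$ and $\|z_k'\|_E=\|\row x\|_E$, whereas
$$\|\row z\|_E=n\|\row x\|_E,\qquad \|\col z'\|_E=n\|\col x\|_E .$$
\end{lemma}

\begin{proof}
The first two identities follow from $(a)$. Let $U$ be the
$n^2\times n^2$ matrix with entry $n^{-1/2}W_k(j,i)$ in row $(j,i)$
and column $k$. It is unitary, and
$$\row z=\sum_{i,j,k}W_k(j,i)\,e_{jk}\otimes x_i
=\sqrt n\,(I_n\otimes\row x)(U\otimes I).$$
By $(a)$ and $(c)$ its norm is $n\|\row x\|_E$. Exchanging left and
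right gives the last identity.
\end{proof}

Let us call $a,b\in\Leb^2(\Sigma)$ \emph{disjoint} if
$(a^\sigma)^*b^\sigma=a^\sigma(b^\sigma)^*=0$ for all $\sigma$. If the
$a_l$ are pairwise disjoint and the $y_l$ are matrices over $E$, then
$(a)$, $(c)$ and $(d)$ give
\begin{equation}\label{Disjoint}
\Big\|\sum_la_l\otimes y_l\Big\|^2_{S^2(\Leb^2_E(\Sigma))}
=\sum_l\|a_l\|^2_{\Leb^2(\Sigma)}\|y_l\|_E^2 .
\end{equation}

\begin{definition}\label{Diffuse}
\emph{The system $\Phi$ is \emph{diffuse} if for every $\eps>0$ there
are pairwise disjoint, finitely supported
$a_1,\dots,a_N\in\Leb^2(\Sigma)$ with $\sum_l\|a_l\|^2=1$, such that
the functions $f_l=\F_\Phi^{-1}a_l$ satisfy
$\|\max_l|f_l|\|_{L^2}<\eps$.}
\end{definition}

\begin{lemma}\label{Examples}
A quantized orthonormal system is diffuse in each of these cases:
\begin{itemize}
\item[$1.$] Its degrees are unbounded.
\item[$2.$] Its normalized entries are bounded in $L^4(\Omega)$. This
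includes the gaussian systems.
\item[$3.$] It is uniformly bounded.
\item[$4.$] It is complete.
\end{itemize}
\end{lemma}

\begin{proof}
In case 1, fix $\sigma$ and write $d=d_\sigma$. Take independent Haar
unitaries $u,v\in U(d)$, and let $a_l=d^{-1}ue_{ll}v$, supported at
$\sigma$, for $1\le l\le d$. Then $f_l=(v\varphi^\sigma u)_{ll}$. A
uniformly distributed unit vector $\theta\in\C^d$ satisfies
$\mathbb{E}\|b\theta\|^4\le2d^{-2}\|b\|_2^4$ for every matrix $b$.
Using this twice, we get
$\mathbb{E}|f_l(\omega)|^4\le4d^{-4}\|\varphi^\sigma(\omega)\|_2^4$.
Hence
$$\mathbb{E}\int\max_l|f_l|^2
\le\int\Big(\sum_l\mathbb{E}|f_l|^4\Big)^{1/2}
\le2d^{-3/2}\int\|\varphi^\sigma\|_2^2=2d^{-1/2}.$$

In case 2, take $f_l=(d_{\sigma_l}/N)^{1/2}\varphi_{11}^{\sigma_l}$
with distinct $\sigma_1,\dots,\sigma_N$. Then
$\int\max_l|f_l|^2\le(\sum_l\|f_l\|_{L^4}^4)^{1/2}=O(N^{-1/2})$. A
uniformly bounded system falls under case 1 or case 2.

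In case 4, Lemma 4.1 of \cite{GP} provides functions $h_1,h_2,\dots$
in the span of the entries, whose transforms have disjoint supports,
with $h_l$ at $L^2$-distance less than $2^{-l}$ from a function of
modulus one. Thus $\|\max_{l\le N}|h_l|\|_{L^2}\le2$ and
$\sum_{l\le N}\|h_l\|_{L^2}^2\ge N/4$, and it remains to normalize.
\end{proof}

\begin{theorem}\label{OneSided}
Let $\Phi$ be a diffuse quantized orthonormal system, for instance any
of those in lemma \ref{Examples}. For an operator space $E$, the
following are equivalent:
\begin{itemize}
\item[$1.$] $E$ is completely isomorphic to $\OH(I)$ for some set $I$.
\item[$2.$] $E$ has $\Phi$-type $2$.
\item[$3.$] $E$ has $\Phi$-cotype $2$.
\end{itemize}
More precisely, for $j=1,2,3$ we have
$$\max\{\alpha(E),\beta(E)\}\le\K_{j2}(E,\Phi)\le\dist(E)
\le\K_{j2}(E,\Phi)^2 .$$
\end{theorem}

\begin{proof}
By (\ref{Trivial}) and lemma \ref{Distance}, we only need the first
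inequality for $j=1,2$. Fix a tuple $x=(x_1,\dots,x_n)$ and let
$z_k,z'_k$ be as in lemma \ref{Teleport}. Given $\eps>0$, take $a_l$
and $f_l$ as in definition \ref{Diffuse}. The function
$g=(\sum_l|f_l|^2)^{1/2}$ has norm one in $L^2(\Omega)$.

Choose independent uniform labels $k(l)\in\{1,\dots,n^2\}$, and let
$g_k=(\sum_{k(l)=k}|f_l|^2)^{1/2}$. At each point of $\Omega$, the
variable $g_k^2$ has mean $g^2/n^2$ and variance at most
$\sum_l|f_l|^4$. Consequently
$$\mathbb{E}|g_k-g/n|^2\le\mathbb{E}|g_k^2-g^2/n^2|
\le g\max_l|f_l| .$$
So we can fix labels for which
$\sum_k\|g_k-g/n\|_{L^2}^2\le n^2\eps$. Consider
$$A=\sum_la_l\otimes e_{1l}\otimes z_{k(l)} .$$
By (\ref{Disjoint}) its norm is $\|\col x\|_E$. For fixed $\omega$, the
row vectors $\sum_{k(l)=k}f_l(\omega)e_{1l}$ are orthogonal and have
lengths $g_k(\omega)$. Hence $(a)$ gives
$$\|\F_\Phi^{-1}A(\omega)\|_E
=\Big\|\sum_kg_k(\omega)\,e_{1k}\otimes z_k\Big\|_E .$$
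As $\eps\to0$, the $L^2$ norm of this function tends to
$n^{-1}\|\row z\|_E=\|\row x\|_E$. It follows that
$\alpha(E)\le\K_{12}(E,\Phi)$ and $\beta(E)\le\K_{22}(E,\Phi)$.

In the same way, $A'=\sum_la_l\otimes e_{l1}\otimes z'_{k(l)}$ has
norm $\|\row x\|_E$, and the norm of $\F_\Phi^{-1}A'$ tends to
$\|\col x\|_E$. This gives $\beta(E)\le\K_{12}(E,\Phi)$ and
$\alpha(E)\le\K_{22}(E,\Phi)$.
\end{proof}

We single out the classical Rademacher system and the dual objects of
compact groups, all of which are uniformly bounded.

\begin{corollary}\label{Groups}
Let $\Gamma$ be the dual object of an infinite compact group. Each of
the following conditions is equivalent to $\dist(E)<\infty$:
\begin{itemize}
\item[$1.$] The Banach space $S^2(E)$ has type $2$ or has cotype $2$.
\item[$2.$] $E$ has $\Gamma$-type $2$ or has $\Gamma$-cotype $2$.
\end{itemize}
\end{corollary}

\begin{remark}
\emph{The last question in \cite{GP} is whether, for unbounded
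degrees, $\Gamma$-type $2$ is equivalent to its Banach version, where
only boundedness is required, and likewise for cotype. Examples
$(\mathrm{a}_1)$ and $(\mathrm{a}_2)$ of that paper have Banach
$\Gamma$-type $2$ and Banach $\Gamma$-cotype $2$ respectively, and are
not completely isomorphic to OH. By corollary \ref{Groups}, the answer
is negative for every such group.}
\end{remark}

\section{Arbitrary quantized orthonormal systems}
\label{Section-Range}

Some condition on $\Phi$ is necessary, since every operator space has
type and cotype $2$ for a sequence of disjointly supported scalar
functions. To find the exact one, we reduce the transforms to maps
between matrix spaces.

A family $\T$ of linear maps between spaces of scalar matrices will be
called \emph{admissible} if its members are contractions for
$\|\cdot\|_2$ and it is stable under the amplifications
$T\mapsto T\otimes I_{M_{m,l}}$. We keep the letter $T$ for
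amplifications and vector-valued extensions. Let $\|\T\|_E$ be the
best constant in $\|Tx\|_E\le c\|x\|_E$ for all $T\in\T$, and put
$$\delta_r(\T)=\inf_n n^{-1/2}\|\T\|_{R_n},\qquad
\delta_c(\T)=\inf_nn^{-1/2}\|\T\|_{C_n}.$$

Take a finite set $\Sigma_0\subset\Sigma$ and a finite measurable
partition $\mathcal P$ of $\Omega$. Identify $A\in\Leb^2(\Sigma_0)$
with $\oplus_\sigma\sqrt{d_\sigma}A^\sigma$, and a
$\mathcal P$-measurable function $f$ with
$\oplus_{P}\sqrt{\mu(P)}f(P)$. Compose the block diagonal projection,
the map $\F^{-1}_\Phi$ and the conditional expectation given
$\mathcal P$. These maps and their amplifications form an admissible
family $\T_\Phi$. Their Hilbert space adjoints form another one,
$\T_\Phi^*$. By $(b)$, $(c)$, $(d)$ and the density of simple
functions,
\begin{equation}\label{Families}
\K_{12}(E,\Phi)=\|\T_\Phi\|_E,\qquad\K_{32}(E,\Phi)=\|\T_\Phi^*\|_E .
\end{equation}

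The next lemma explains the role of the row and column spaces.

\begin{lemma}\label{Test}
Let $\T$ be admissible and let $x=(x_1,\dots,x_n)$ be a tuple of
matrices over $E$. Then
$$\|\T\|_{R_n}\|\row x\|_E\le\sqrt n\,\|\T\|_E\|\col x\|_E .$$
The same holds for $C_n$, with $\row$ and $\col$ exchanged.
\end{lemma}

\begin{proof}
Regard the $x_i$ as elements of $X=S^2_m(E)$, and let $Y=L^2_X(U(n))$.
By $(c)$ we have $\|\T\|_Y\le\|\T\|_E$. Define $u:R_n\to Y$ by
$ue_i(g)=\sum_jg_{ij}x_j$. Since $CB(R_n,Y)=M_{n,1}(Y)$, property
$(a)$ gives
$$\|u\|_{cb}=\sup_{\|a\|_4\le1}
\Big(\int_{U(n)}\|a\,g\col x\|_X^2\,dg\Big)^{1/2}.$$
If $\col x=cvb$, then
$\|ag\col x\|_X\le\|agc\|_4\|v\|_{M(X)}\|b\|_4$. For positive matrices
we have $\tr((PQ)^2)\le\tr(P^2Q^2)$, and so
$$\int\|agc\|_4^4\,dg\le\int\tr\big(g^*|a|^4g\,(cc^*)^2\big)\,dg
=\frac1n\|a\|_4^4\|c\|_4^4 .$$
We conclude that $\|u\|_{cb}\le n^{-1/4}\|\col x\|_E$.

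By $(e)$ there are $y_i\in X^*$ with $\|\row y\|_{X^*}\le1$ and
$\sum_i\langle x_i,y_i\rangle=\|\row x\|_E$. Define
$u':C_n\to L^2_{X^*}(U(n))$ by $u'e_i(g)=\sum_j\overline{g_{ij}}y_j$.
The symmetric argument gives $\|u'\|_{cb}\le n^{-1/4}$. Moreover,
$\langle ue_i,u'e_j\rangle=n^{-1}\delta_{ij}\|\row x\|_E$. Thus, for
$T\in\T$ and matrices $w$ over $R_n$ and $w'$ over $C_n$,
\begin{align*}
n^{-1}\|\row x\|_E\,|\langle Tw,w'\rangle|
&=|\langle Tuw,u'w'\rangle|\\
&\le n^{-1/2}\|\T\|_E\|\col x\|_E\|w\|_{R_n}\|w'\|_{C_n}.
\end{align*}
Take the supremum over $T$, $w$ and $w'$. The column case is
symmetric.
\end{proof}

We turn to the case $\delta_r(\T)=0$. Identify a matrix
$x=\sum_ix_i\otimes e_i$ over $\C^n$ with the tuple of scalar matrices
$(x_i)$, and put
$$|x|_r=n^{1/4}\|x\|_{R_n},\qquad J=n^{-1/2}I_n .$$
Let $\D$ be the set of all $x$ such that $\row x=V(J\otimes\xi)$ with
$\|V\|_\infty\le1$ and $\|\xi\|_2\le1$. Such an $x$ equals
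$n^{-1/2}V(\col e\otimes\xi)$. Hence $|x|_r\le1$ by (\ref{RowCol}),
and clearly $\|x\|_2\le1$.

\begin{lemma}\label{Smoothing}
Let $\|y\|_2\le1$, let $s\ge0$ be a matrix with $\tr s\le1$, and let
$L,\eps>0$. Assume that $\|(\row y)\Pi\|_2\le\eps$ for every
orthogonal projection $\Pi$ with $\tr(\Pi(J^2\otimes s))\le L^{-2}$.
Then $y=Ly'+y''$ with $y'\in\D$ and $\|y''\|_2\le\eps$.
\end{lemma}

\begin{proof}
Put $\rho=(\row y)^*\row y$. Let $\Delta$ be the positive part of
$\rho-L^2J^2\otimes s$, and let $\Pi$ be its support. Then
$L^2\tr(\Pi(J^2\otimes s))\le\tr(\Pi\rho)\le1$, so the hypothesis
gives $\tr\Delta\le\tr(\Pi\rho)\le\eps^2$. Since
$\rho\le L^2J^2\otimes s+\Delta$, there are contractions $V'$ and
$V''$ with $\row y=LV'(J\otimes s^{1/2})+V''\Delta^{1/2}$.
\end{proof}

\begin{lemma}\label{Splitting}
Let $\T$ be admissible with $\delta_r(\T)=0$, and let $\eps>0$. There
is a constant $L$, independent of $n$, such that for every $T\in\T$
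and every matrix $x$ over $\C^n$ we can write
$$Tx=y'+y'',\qquad|y'|_r\le L|x|_r,\qquad\|y''\|_2\le\eps|x|_r .$$
\end{lemma}

\begin{proof}
We first reduce to $x\in\D$. If $|x|_r<1$, then $(a)$ gives
$x_i=n^{-1/4}aV_ib$ with $\|a\|_4,\|b\|_4,\|\row V\|_\infty\le1$ and
$b\ge0$. Thus $\row x=(a\row V)B$, where $B=n^{-1/4}I_n\otimes b$ and
$B^4=J^2\otimes b^4$. For every projection $\Pi$, including the
identity,
$$\|(\row x)\Pi\|_2^4\le\|B\Pi\|_4^4
\le\tr\big(\Pi(J^2\otimes b^4)\big).$$
By lemma \ref{Smoothing}, $x$ lies within $\|\cdot\|_2$-distance
$L_1^{-1/2}$ of $L_1\D$, for any $L_1>0$. Since $T$ is a contraction
for $\|\cdot\|_2$, it is now enough to prove the following: given
$\eps'>0$, there is $L_2$, independent of $n$ and $T$, such that every
element of $T(\D)$ lies within distance $\eps'$ of $L_2\D$.

Let $x\in\D$, $y=Tx$ and $s=\sum_iy_i^*y_i$. We claim that, for every
integer $N\ge1$ and every projection $\Pi$,
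\begin{equation}\label{Coding}
\|(\row y)\Pi\|_2\le N^{-1/2}\|\T\|_{R_N}+N^2\gamma,
\qquad\gamma^2=\tr\big(\Pi(J^2\otimes s)\big).
\end{equation}
Granting this, we choose $N$ so that the first term is at most
$\eps'/2$, and apply lemma \ref{Smoothing} with $L_2=2N^2/\eps'$.

To prove (\ref{Coding}), let $M=N^2$. For $1\le k\le M$ put
$$x^{[k]}=\sum_{i=1}^n
J^{\otimes(k-1)}\otimes e_{1i}\otimes J^{\otimes(M-k)}\otimes x_i,$$
with $e_{1i}\in M_n$, and define $y^{[k]}$ likewise. Since $x\in\D$,
we have $x^{[k]}=V^{[k]}(J^{\otimes M}\otimes\xi)$ for some
contractions $V^{[k]}$. Let $z'_1,\dots,z'_M$ be given by lemma
\ref{Teleport} for the basis of $R_N$. By (\ref{RowCol}),
$\|z'_k\|_{R_N}\ge N^{3/4}$ and $\|\col z'\|_{R_N}\le N^{5/4}$.
Consider
$$w=\sum_ke_{k1}\otimes x^{[k]}\otimes z'_k,\qquad
Tw=\sum_ke_{k1}\otimes y^{[k]}\otimes z_k' .$$
Factoring out the contraction $\oplus_kV^{[k]}$ and using $(c)$, we
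obtain $\|w\|_{R_N}\le N^{5/4}$.

Let $\Pi_k$ be the copy of $\Pi$ acting on the $k$-th and the last
tensor factors. Then
$$\|y^{[k]}\Pi_k\|_2=\|(\row y)\Pi\|_2,\qquad
\|y^{[k]}\Pi_l\|_2=\gamma\quad(l\ne k).$$
Put $P_l=I-\Pi_l$ and $B_k=P_1\cdots P_{k-1}\Pi_k$. The sum
$\sum_kB_kB_k^*$ telescopes and is at most $I$. Also, the identity
$I-P_1\cdots P_{k-1}=\sum_{l<k}\Pi_lP_{l+1}\cdots P_{k-1}$ gives
$$\|y^{[k]}B_k\|_2\ge\|(\row y)\Pi\|_2-M\gamma .$$
Multiply $Tw$ on the right by the contraction
$\sum_ke_{1k}\otimes B_k\otimes I$ and take the block diagonal part.
By $(c)$ and $(d)$,
$$N^{5/4}\|\T\|_{R_N}\ge
\Big(\sum_k\|y^{[k]}B_k\|_2^2\,\|z'_k\|^2_{R_N}\Big)^{1/2}
\ge N^{7/4}\big(\|(\row y)\Pi\|_2-M\gamma\big).$$
This is (\ref{Coding}).
\end{proof}

\begin{theorem}\label{Range}
For an arbitrary quantized orthonormal system $\Phi$, the following
are equivalent:
\begin{itemize}
\item[$1.$] $\dist(E)<\infty$ whenever $E$ has $\Phi$-type $2$ and
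$\Phi$-cotype $2$.
\item[$2.$] $\dist(E)<\infty$ whenever $E$ has $\Phi$-type $2$.
\item[$3.$] $\dist(E)<\infty$ whenever $E$ has strong $\Phi$-cotype $2$.
\item[$4.$] $\inf_nn^{-1/2}\K_{12}(R_n,\Phi)>0$.
\end{itemize}
If they hold, then $\delta_r(\T_\Phi)$ and $\delta_c(\T_\Phi)$ are
positive and
$$\dist(E)\le\frac{\min\{\K_{12}(E,\Phi),\K_{32}(E,\Phi)\}^2}
{\delta_r(\T_\Phi)\,\delta_c(\T_\Phi)} .$$
If they fail, then for every $K>1$ there is an operator space $E$ with
$\dist(E)=\infty$ and $\K_{j2}(E,\Phi)\le K$ for $j=1,2,3$.
\end{theorem}

\begin{proof}
We begin by checking that the four numbers $\delta_r(\T_\Phi)$,
$\delta_c(\T_\Phi)$, $\delta_r(\T^*_\Phi)$ and $\delta_c(\T^*_\Phi)$
vanish together. Entrywise conjugation preserves $\|\cdot\|_{R_n}$ and
$\|\cdot\|_{C_n}$, so $(e)$ gives
$$\delta_r(\T_\Phi^*)=\delta_c(\T_\Phi),\qquad
\delta_c(\T_\Phi^*)=\delta_r(\T_\Phi).$$
If the degrees are unbounded, all four are at least $1$ by theorem
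\ref{OneSided} and (\ref{RowCol}). Suppose that $d_\sigma\le d$ for
all $\sigma$. By $(a)$, transposition is an isometry of $S^2(C_n)$
onto $S^2(R_n)$. Transposition in the factor $M_{d_\sigma}$ alone is
the map $A\mapsto\sum_{ij}e_{ij}Ae_{ij}$, which has norm at most $d^2$
on both spaces. Hence $\K_{12}(C_n,\Phi)\le d^2\K_{12}(R_n,\Phi)$, and
conversely.

Assume condition 4, and let $\T$ be $\T_\Phi$ or $\T_\Phi^*$. Lemma
\ref{Test} gives $\alpha(E)\le\|\T\|_E/\delta_r(\T)$ and
$\beta(E)\le\|\T\|_E/\delta_c(\T)$. Together with lemma \ref{Distance}
and (\ref{Families}), this proves the stated estimate and conditions
1, 2 and 3.

Now assume that condition 4 fails. It suffices to construct the space
in the last assertion. Write $K^2=1+\eta^2$ with $\eta>0$. For $t>0$
and a matrix $x$ over $\C^n$, put
$$N_t(x)=\inf_{x=x'+x''}\big(t^{-2}|x'|_r^2+\|x''\|_2^2\big)^{1/2}.$$
Lemma \ref{Splitting} applies to both $\T_\Phi$ and $\T_\Phi^*$. Using
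it with $\eps=\eta/(2t_k)$, we choose inductively numbers $t_k\ge2^k$,
independent of $n$, such that
$$N_{t_{k+1}}(Tx)\le\eta\,t_k^{-1}|x|_r
\qquad(T\in\T_\Phi\cup\T_\Phi^*,\ k\ge1).$$
If $x=x'+x''$, then
$N_{t_{k+1}}(Tx)\le\eta t_k^{-1}|x'|_r+\|x''\|_2$. By the
Cauchy--Schwarz inequality, $N_{t_{k+1}}(Tx)\le KN_{t_k}(x)$.

According to $(f)$, there is an operator space structure $E_n$ on
$\C^n$ with
$$\|x\|_{E_n}^2=\|x\|_2^2+\eta^2\sum_{k\ge1}N_{t_k}(x)^2 .$$
Since $N_{t_1}(Tx)\le\|Tx\|_2\le\|x\|_2$, we have
$$\|Tx\|_{E_n}^2\le(1+\eta^2)\|x\|_2^2
+K^2\eta^2\sum_{k\ge1}N_{t_k}(x)^2=K^2\|x\|_{E_n}^2 .$$
Thus the $\ell^2$-sum $E$ of the spaces $E_n$ has all three constants
at most $K$.

By (\ref{RowCol}) we have $|\col e|_r\le\sqrt n$, and so
$\|\col e\|_{E_n}^2\le K^2n$. On the other hand, if $\row e=x'+x''$,
then pairing with $\row e$ and using (\ref{RowCol}) gives
$n\le|x'|_r+\sqrt n\|x''\|_2$. Hence $N_t(\row e)^2\ge n^2/(t^2+n)$,
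and
$$\alpha(E)^2\ge\alpha(E_n)^2\ge
\frac{\eta^2}{K^2}\sum_{k\ge1}\frac{n}{t_k^2+n}.$$
The right side tends to infinity with $n$. By lemma \ref{Distance},
$\dist(E)=\infty$.
\end{proof}

\begin{remark}
\emph{The word `strong' cannot be deleted from condition 3. Split
$\Omega$ into two halves. Let $r_k$ be Rademacher functions on the
first half, extended by zero, and let $P_k$ be disjoint subsets of
positive measure of the second. For
$\varphi_k=r_k+(2\mu(P_k))^{-1/2}1_{P_k}$, type $2$ is equivalent to
Rademacher type $2$, so condition 4 holds. However, every operator
space has cotype $2$ for this system.}
\end{remark}

\section{The best constant}

For a diffuse system, the inequality $\K_{j2}(E,\Phi)\le\dist(E)$ is
an equality when $E=R_n$. Indeed, $\alpha(R_n)\ge\sqrt n$ and
$\dist(R_n)=\sqrt n$, see \cite{P1}. We shall now see that the upper
bound in theorem \ref{OneSided} is attained as well.

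Let $(h_k)$ denote the family of normalized entries of $\Phi$. We call
$\Phi$ a \emph{Khintchine system} if there is a constant $c$ such that
\begin{equation}\label{Khintchine}
\Big\|\sum_kh_k\zeta_k\Big\|_{L^4(S^4)}\le
c\,\max\{\|\row\zeta\|_4,\|\col\zeta\|_4\}
\end{equation}
for all finite tuples $\zeta$ of scalar matrices. For gaussian systems
this is the non-commutative Khintchine inequality \cite{LP}. Quantized
Rademacher and Steinhaus series with Banach space coefficients are
dominated in $L^4$ by the corresponding gaussian series, up to an
absolute constant \cite{MP}. So these are Khintchine systems too,
whatever their degrees. Every Khintchine system is diffuse by case 2
of lemma \ref{Examples}.

In this section $\Phi$ is a Khintchine system and $C$ denotes positive
constants depending only on $c$. For matrix-valued functions,
$\|\cdot\|_p$ is the norm of $L^p(S^p)$.

\begin{lemma}\label{Weighted}
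Let $X=\sum_kh_k\xi_k$ be a finite sum with scalar matrix
coefficients. Suppose that $\int XX^*\le\tau$ and $\int X^*X\le\kappa$.
Then
$$X=\tau^{1/4}Z+Z'\kappa^{1/4}\qquad\mbox{with}\qquad
\|Z\|_4^4,\ \|Z'\|_4^4\le C\|X\|_2^2 .$$
\end{lemma}

\begin{proof}
After restricting to the supports and changing bases, we may assume
that $\tau$ and $\kappa$ are diagonal with positive entries $\tau_a$
and $\kappa_b$. The matrix
$H=\tau^{-1/4}(\sum_k\xi_k\xi_k^*)\tau^{-1/4}$ is at most
$\tau^{1/2}$. Therefore
$$\|\row(\tau^{-1/4}\xi_k)\|_4^4=\tr H^2\le\tr(H\tau^{1/2})=\|X\|_2^2 .$$
Similarly, $\|\col(\xi_k\kappa^{-1/4})\|_4^4\le\|X\|_2^2$.

Let $\Lambda$ and $\Theta$ be the Schur multipliers with symbols
$1_{\{\tau_a\ge\kappa_b\}}$ and
$\min\{\tau_a/\kappa_b,\kappa_b/\tau_a\}^{1/4}$. The map $\Lambda$ and
its amplifications are triangular projections, so they are bounded on
$S^4$ by an absolute constant \cite{GK}. Since $e^{-|u|/4}$ is the
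Fourier transform of a probability measure, $\Theta$ is an average of
the maps $\xi\mapsto\tau^{it}\xi\kappa^{-it}$. Hence it is
contractive, and so are its amplifications. Put
\begin{align*}
\zeta_k&=\Lambda(\tau^{-1/4}\xi_k)=\Lambda\Theta(\xi_k\kappa^{-1/4}),\\
\zeta_k'&=(I-\Lambda)(\xi_k\kappa^{-1/4})
=(I-\Lambda)\Theta(\tau^{-1/4}\xi_k).
\end{align*}
Then $\xi_k=\tau^{1/4}\zeta_k+\zeta'_k\kappa^{1/4}$. The rows and
columns of $\zeta$ and $\zeta'$ have $S^4$ norm at most
$C\|X\|_2^{1/2}$, and (\ref{Khintchine}) finishes the proof.
\end{proof}

Let $F_n$ be the operator space dual of $M_n$. Using the basis dual to
the matrix units, we view a matrix $x$ over $F_n$ as a family
$(x_{ij})_{i,j\le n}$ of scalar matrices. The factorization theorem
for completely bounded maps on $M_n$ (see \cite{ER}) and $(a)$ give
\begin{equation}\label{Trace}
\|x\|_{F_n}=\inf\big\{\|\row U\|_4\|\col V\|_4:\ x_{ij}=U_iV_j\big\}.
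\end{equation}
Observe that $\sum_i\|U_i\|_4^4\le\|\row U\|_4^4$ and
$\sum_j\|V_j\|_4^4\le\|\col V\|_4^4$. H\"older's inequality then
yields
\begin{equation}\label{Hilbert}
\|x\|_2\le\sqrt n\,\|x\|_{F_n}.
\end{equation}
We consider the following hermitian form, in which the indices of $y$
are exchanged:
$$[x,y]=\sum_{i,j}\tr(x_{ij}\,y_{ji}^*).$$
By (\ref{Hilbert}), any contraction $T$ for $\|\cdot\|_2$ satisfies
$|[Tx,y]|\le n\|x\|_{F_n}\|y\|_{F_n}$. For the transforms of a
Khintchine system the power of $n$ can be lowered.

\begin{proposition}\label{Gain}
For every $T\in\T_\Phi\cup\T_\Phi^*$ we have
$$|[Tx,y]|\le Cn^{7/8}\|x\|_{F_n}\|y\|_{F_n}.$$
\end{proposition}

\begin{proof}
Since $[T^*x,y]=\overline{[Ty,x]}$, we may take $T\in\T_\Phi$. Let $x$
and $y$ have norm less than one. Passing to block diagonal parts, we
must estimate $\int[X,Y]\,d\mu$. Here $X=\F^{-1}_\Phi A$ with $A$
finitely supported, $Y$ is a simple function, and both $A$ and $Y$
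have norm less than one. By (\ref{Trace}) we can write
\begin{align*}
\sqrt{d_\sigma}A^\sigma_{ij}&=U_i^\sigma V_j^\sigma,&
\sum_\sigma\|\row U^\sigma\|_4^4&\le1,&
\sum_\sigma\|\col V^\sigma\|_4^4&\le1,\\
Y_{ji}&=P_jQ_i,&\|\row P\|_4&\le1,&\|\col Q\|_4&\le1,
\end{align*}
where $P_j$ and $Q_i$ are simple functions. The indices $i,j$ always
refer to the basis of $F_n$.

Divide $U_i^\sigma$ into $d_\sigma$ block rows $U^\sigma_{i,p}$, and
$V_j^\sigma$ into $d_\sigma$ block columns $V^\sigma_{j,q}$. Then
$$X_{ij}=\sum_{\sigma,p,q}\sqrt{d_\sigma}\,\varphi^\sigma_{qp}\,
U^\sigma_{i,p}V^\sigma_{j,q}.$$
Let $s^\sigma=(\sum_j(V_j^\sigma V_j^{\sigma*})^2)^{1/2}$. We have
$\sum_\sigma\|s^\sigma\|_2^2\le1$, and
$V_j^\sigma V_j^{\sigma*}\le s^\sigma$ because the square root is
operator monotone. By orthonormality,
$$\int X_{ij}X_{ij}^*=\sum_{\sigma,p}U^\sigma_{i,p}V_j^\sigma
V_j^{\sigma*}U_{i,p}^{\sigma*}
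\le\sum_{\sigma,p}U^\sigma_{i,p}s^\sigma U_{i,p}^{\sigma*}=:\tau_i .$$
The matrix $\tau_i$ does not depend on $j$. Moreover,
$$\tr\tau_i\le\sum_\sigma\|U_i^\sigma\|_4^2\|s^\sigma\|_2
\le\Big(\sum_\sigma\|U^\sigma_i\|_4^4\Big)^{1/2},$$
so that $\sum_i(\tr\tau_i)^2\le1$. Symmetrically,
$\int X_{ij}^*X_{ij}\le\kappa_j$ with $\sum_j(\tr\kappa_j)^2\le1$.

By (\ref{Hilbert}) we have $\sum_{ij}\|X_{ij}\|_2^2\le n$. Hence lemma
\ref{Weighted} gives
$$X_{ij}=\tau_i^{1/4}Z_{ij}+Z'_{ij}\kappa_j^{1/4},\qquad
\sum_{ij}\|Z_{ij}\|_4^4,\ \sum_{ij}\|Z'_{ij}\|_4^4\le Cn .$$
Insert this in $\int[X,Y]=\sum_{ij}\int\tr(P_j^*X_{ij}Q_i^*)$. By
H\"older's inequality, the terms with $Z_{ij}$ contribute at most
$$\Big(\sum_{ij}\|P_j^*\tau_i^{1/4}\|_2^2\Big)^{1/2}
\Big(\sum_{ij}\|Z_{ij}\|_4^4\Big)^{1/4}
\Big(n\sum_i\|Q_i\|_4^4\Big)^{1/4}.$$
The product of the last two factors is at most $Cn^{1/2}$. The square
of the first one is
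$$\sum_i\int\tr\Big(\tau_i^{1/2}\sum_jP_jP_j^*\Big)
\le\sum_i(\tr\tau_i)^{1/2}\le n^{3/4}.$$
This gives $Cn^{7/8}$. The terms with $Z'_{ij}$ are bounded in the
same way, using the factors $\|P_j\|_4$, $\|Z'_{ij}\|_4$ and
$\|\kappa_j^{1/4}Q_i^*\|_2$.
\end{proof}

\begin{theorem}\label{Sharp}
Let $\Phi$ be a Khintchine system, for instance a quantized
Rademacher, Steinhaus or gaussian system with arbitrary degrees. For
every $K\ge1$ there is an operator space $E$ such that
$$\K_{12}(E,\Phi)=\K_{22}(E,\Phi)=\K_{32}(E,\Phi)=K
\qquad\mbox{and}\qquad\dist(E)=K^2 .$$
\end{theorem}

\begin{proof}
For matrices $x=(x_{ij})$ over $\C^{n^2}$, define
$$|x|_+=\sqrt n\,\|x\|_{F_n},\qquad|x|_-=\sup_{|y|_+\le1}|[x,y]| .$$
Conjugation preserves the norm (\ref{Trace}), so $(e)$ shows that
$|x|_-=n^{-1/2}\|\sum x_{ij}\otimes e_{ji}\|_{M_n}$. Thus both norms
are the $S^2$ norms of operator space structures. By (\ref{Hilbert}),
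$|x|_-\le\|x\|_2\le|x|_+$.

Let $\eps=Cn^{-1/8}$, with $C$ as in proposition \ref{Gain}, and let
$T\in\T_\Phi\cup\T_\Phi^*$. Then $|Tx|_-\le\eps|x|_+$. Put
$$N(x)=\inf_{x=x'+x''}\big(\eps|x'|_+^2+\|x''\|_2^2\big)^{1/2}.$$
Since $|Tx|_-\le\eps|x'|_++\|x''\|_2$ for every decomposition, we have
$$|Tx|_-^2\le(1+\eps)N(x)^2,\qquad N(Tx)\le\|Tx\|_2\le\|x\|_2 .$$
By $(f)$ there is an operator space structure $E_n$ on $\C^{n^2}$ with
$$\|x\|_{E_n}^2=\|x\|_2^2+(K^2-1)N(x)^2
+\frac{K^2(K^2-1)}{1+\eps}\,|x|_-^2 .$$
The preceding inequalities give
$$\|Tx\|_{E_n}^2\le K^2\|x\|_2^2+K^2(K^2-1)N(x)^2\le K^2\|x\|_{E_n}^2 .$$
So the $\ell^2$-sum $E$ of the spaces $E_n$ satisfies
$\K_{j2}(E,\Phi)\le K$ for $j=1,2,3$.

To bound $\dist(E)$ from below, consider the $n\times n$ matrices $u$
and $v$ over $E_n$ given by $u_{ij}=e_{ij}/n$ and $v_{ij}=e_{ji}/n$.
Each is the transpose of the other, so $(b)$ and $(g)$ imply
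$\|v\|_{E_n}\le\dist(E)\|u\|_{E_n}$. We have
$\|u\|_2=\|v\|_2=[v,u]=1$, and the factorization
$e_{ij}=e_{i1}e_{1j}$ shows that $|u|_+\le1$.

We also have $|u|_-\le1/n$. Indeed, if $y_{ji}=P_jQ_i$, then $\row P$
and $\col Q$ have rank at most $n$, and
\begin{align*}
|[u,y]|&=\frac1n\Big|\sum_{i,j,l}P_j(i,l)Q_i(l,j)\Big|\\
&\le\frac1n\|\row P\|_2\|\col Q\|_2
\le n^{-1/2}\|\row P\|_4\|\col Q\|_4 .
\end{align*}
As $N(u)^2\le\eps$, it follows that $\|u\|_{E_n}\to1$ when
$n\to\infty$.

On the other hand, $|v|_-\ge[v,u]=1$. If $v=x'+x''$, then
$1=[v,u]\le n^{-1}|x'|_++\|x''\|_2$. Hence
$N(v)^2\ge(1+\eps^{-1}n^{-2})^{-1}$, which tends to $1$. Therefore
$$\liminf_{n\to\infty}\|v\|_{E_n}^2\ge1+(K^2-1)+K^2(K^2-1)=K^4 .$$
Combining this with theorem \ref{OneSided}, we obtain
$$K^2\le\dist(E)\le\K_{j2}(E,\Phi)^2\le K^2\qquad(j=1,2,3),$$
so equality holds throughout.
\end{proof}

\begin{remark}
\emph{Theorem \ref{OneSided} contains the two-sided estimate
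$\dist(E)\le\K_{12}(E,\Phi)\K_{22}(E,\Phi)$, and the spaces of theorem
\ref{Sharp} give equality in it. Thus $K^2$ is the best bound valid
for all uniformly bounded systems, even when both constants are known
to be at most $K$. We do not claim that it is the best bound for each
particular system failing (\ref{Khintchine}).}
\end{remark}

\end{document}
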